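# A short proof of the topological splitting of meromorphic germs with linear poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahmen, Paycha and Schmeding proved that the space of meromorphic germs with prescribed linear poles is the topological direct sum of the holomorphic germs and the span of the polar germs. We give a self-contained proof in two short steps. Directional derivatives show that the sum is direct. One induction, based on Hadamard's formula, then produces the decomposition together with its continuity. The proof also covers complex and uncountable sets of poles.

## 1. The theorem

Let $V=\mathbb C^k$ carry a Hermitian inner product $Q$, and let $\mathcal L$ be any set of nonzero linear forms on $V$. A *denominator* is a product $P=L_1\cdots L_m$ with $m\ge 0$ and $L_i\in\mathcal L$, repetitions allowed. Let $\mathcal H$ be the space of holomorphic germs at $0$, and let

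$$\mathcal M=\{h/P : h\in\mathcal H,\ P\text{ a denominator}\}.$$

This is the *complex version*. In the *real version*, $Q$ and the forms in $\mathcal L$ are real on $\mathbb R^k$, the space $\mathcal H$ consists of the germs that are real on $\mathbb R^k$, and spans of germs are taken over $\mathbb R$. The setting of [DPS] is the real version with $\mathcal L$ countable.

**Topologies.** Let $B_r\subset V$ be the open ball of radius $r$ about $0$. Let $A_r\subset\mathcal H$ be the Banach space of germs that extend to bounded holomorphic functions on $B_r$, with the supremum norm $\|\cdot\|_r$. We use the inductive limit topologies of [DPS]:

- $\mathcal H$ has the finest locally convex topology making all inclusions $A_r\to\mathcal H$ continuous.
- $\mathcal M$ has the finest locally convex topology making all maps $A_r\to\mathcal M$, $h\mapsto h/P$, continuous.

By definition, then, a linear map $\Phi$ from $\mathcal M$ to a locally convex space is continuous if and only if $h\mapsto\Phi(h/P)$ is continuous on $\mathcal H$ for each $P$.

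**Polar germs.** Write $\partial_v$ for the complex derivative in the direction $v$, and put

$$I(f)=\{v\in V:\partial_vf=0\}.$$

We say that $f$ is *constant along* a subspace $U$ if $U\subseteq I(f)$. Two germs are *orthogonal*, written $f\perp g$, if $I(f)^\perp$ and $I(g)^\perp$ are orthogonal. This is the relation used in [DPS], since $Q$ identifies $I(f)^\perp$ with their dependence space of $f$.

A *polar germ* is a fraction $h/P$ with $\deg P\ge1$ and $h\perp P$. Let $\mathcal M^-\subseteq \mathcal M$ be the span of the polar germs, with the subspace topology.

**Infinitely many variables.** Suppose that data $(Q_k,\mathcal L_k)$ are given on each space of the chain $\mathbb C^1\subset\mathbb C^2\subset\cdots$. Assume that $Q_{k+1}$ restricts to $Q_k$ and that $\mathcal L_k\circ q_k\subseteq\mathcal L_{k+1}$, where $q_k:\mathbb C^{k+1}\to\mathbb C^k$ is the orthogonal projection. (Section 5 discusses this convention.) Let $\mathcal H_\infty$ and $\mathcal M_\infty$ be the locally convex inductive limits of the spaces $\mathcal H_k$ and $\mathcal M_k$ under $f\mapsto f\circ q_k$. Let $\mathcal M^-_\infty$ be the span of the polar germs of all levels.

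**Theorem.** *The following hold in both the real and the complex version.*

**(a)** *Addition $\mathcal H\times\mathcal M^-\to\mathcal M$ is an isomorphism of locally convex spaces. In particular, the projection $\pi:\mathcal M\to\mathcal H$ along $\mathcal M^-$ is continuous.*

**(b)** *If $f\perp g$, then $\pi(fg)=\pi(f)\pi(g)$. Hence $\mathcal E(f)=(\pi f)(0)$ is a continuous linear form that extends evaluation at $0$ and is multiplicative on orthogonal pairs.*

**(c)** *Statements (a) and (b) also hold for $\mathcal H_\infty$, $\mathcal M^-_\infty$ and $\mathcal M_\infty$, and the projection restricts to that of (a) at every finite level.*

This contains Theorems A and B of [DPS], including their version on $\mathbb C^{\mathbb N}$.

## 2. Previous work and what is new

The algebraic decomposition is due to Berline and Vergne [BeV, Theorem 7.3] and to Guo, Paycha and Zhang [GPZ1]. It extends a decomposition of rational functions by Brion and Vergne [BrV]. Multiplicativity is proved in [GPZ1]. Dang and Zhang [DZ] extended the projection to distribution-valued germs.

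The topological theorem is due to Dahmen, Paycha and Schmeding [DPS], and theirs is the only proof I know. It starts from the Laurent theory of [GPZ1], including subdivisions of supporting cones and uniqueness of Laurent expansions. It shows that $\mathcal M^-$ is closed by using the theory of Silva spaces, a lemma on limits of dependence spaces, Montel's theorem and a rescaling argument. It then applies the open mapping theorem for webbed spaces.

**The main contribution here is the proof of (a) in Section 3.** It uses none of those tools, and it does not assume the algebraic decomposition. It needs only linear algebra, Taylor series, the fundamental theorem of calculus and Cauchy's estimate. It also removes the countability and reality assumptions (compare [DPS, Remark 1.16]) and gives an explicit bound for $\pi$.

Both steps have antecedents.

- Step 1 adapts a device from the proof of [BrV, Lemma 5]: differentiate unwanted terms away and use decay at infinity. Applied to each subspace separately, it gives directness without residues or cones.
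- The recursion in Step 2 is the usual algebraic existence argument ([BeV, §4.2], [GPZ1, §2.2]). We write it with integral operators, so that it also proves continuity and needs no reduction to linearly independent poles. Continuous division by a single form appears in [DPS, Lemma 1.22], but is not used there. The induction closes because we divide by all the factors of $P$ at once.

## 3. Proof of the splitting (a)

For a denominator $P=L_1\cdots L_m$ we have $I(P)=\bigcap_i\ker L_i$. Indeed, if $P(z)\ne0$, the degree of $t\mapsto P(z+tv)$ is the number of $i$ with $L_i(v)\neq0$.

Given a subspace $W\subseteq V$, say that a fraction $h/P$ has *type $W$* if $I(P)=W$ and $h$ is constant along $W^\perp$. Let $\mathcal M_W$ be the span of these fractions. Then

$$\mathcal M_V=\mathcal H,\qquad \mathcal M^-=\sum_{W\ne V}\mathcal M_W .$$

### Step 1. The sum is direct

**Lemma.** *In the complex version:*

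1. *$\partial_v$ maps $\mathcal M_W$ into itself, and is injective on $\mathcal M_W$ if $v\notin W$.*
2. *The sum of the spaces $\mathcal M_W$ is direct.*

*Proof.* If $h/P$ has type $W$, so does every term on the right of

$$\partial_v\frac hP=\frac{\partial_vh}{P}-\sum_{i=1}^m\frac{L_i(v)\,h}{L_iP}.\tag{1}$$

Thus $\partial_v\mathcal M_W\subseteq\mathcal M_W$.

For the other assertions we may assume that all numerators are polynomials. To see this, let $g_{[d]}(z)$ be the coefficient of $t^d$ in the Laurent expansion of $g(tz)$. Explicitly, $(h/P)_{[d]}=h_{[d+\deg P]}/P$, where $h_{[j]}$ is the Taylor term of degree $j$. A germ is zero if all these components are zero, and $(\partial_vg)_{[d-1]}=\partial_v(g_{[d]})$. In particular, the components of a fraction of type $W$ have type $W$. So both assertions can be checked one component at a time.

For $w\in W$, formula (1) shows that $\partial_w$ acts only on the numerators. Since these are now polynomials,

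$$g\in\mathcal M_W,\ w\in W\quad\Longrightarrow\quad\partial_w^Ng=0\ \text{ for large }N.\tag{2}$$

*Injectivity.* Let $g\in\mathcal M_W$ and $\partial_vg=0$, where $v=w+u$ with $w\in W$ and $0\ne u\in W^\perp$. By (2), $\partial_u^Ng=(-\partial_w)^Ng=0$ for large $N$. Fix a point $z$ at which none of the denominators occurring in $g$ vanishes. The rational function $t\mapsto g(z+tu)$ is then a polynomial.

Along this line every numerator is constant, because $u\in W^\perp$. Every denominator is nonconstant, because $u\notin W$. So the polynomial tends to $0$ as $t\to\infty$, and is therefore zero. Hence $g(z)=0$ for all such $z$, and $g=0$.

*Directness.* Suppose that $g_0+\dots+g_n=0$ with $0\ne g_j\in\mathcal M_{W_j}$ and distinct $W_j$. Number them so that $W_0$ has the least dimension. For each $j\ge1$ we can then choose $v_j\in W_j\setminus W_0$. For large $N$, the operator $(\partial_{v_1}\cdots\partial_{v_n})^N$ kills $g_1,\dots,g_n$ by (2). By injectivity it does not kill $g_0$. This is a contradiction. ∎

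Thus $\mathcal H\cap\mathcal M^-=0$. The same holds in the real version, whose spaces are contained in the complex ones. So $\pi$ is well defined on $\mathcal H\oplus\mathcal M^-$.

### Step 2. Existence and continuity

We prove the following by induction on $m=\deg P$:

> For every $h\in\mathcal H$, the germ $h/P$ lies in $\mathcal H\oplus\mathcal M^-$, and $h\mapsto\pi(h/P)$ is a continuous map $\mathcal H\to\mathcal H$.

For $m=0$ this map is the identity. Let $P=L_1\cdots L_m$ with $m\ge1$, and let $p$ be the orthogonal projection onto $\bigcap_i\ker L_i$. Each coordinate of $z-pz$ vanishes on this intersection, so it is a linear combination of the $L_i$. Hence there are vectors $v_i$ with

$$z-pz=\sum_{i=1}^mL_i(z)\,v_i .$$

In the real version $p$ is real, and we choose the $v_i$ real. Put

$$(T_ih)(z)=\int_0^1(\partial_{v_i}h)\big(pz+t(z-pz)\big)\,dt .$$

Every ball about $0$ that contains $z$ also contains the segment from $pz$ to $z$. So $T_i$ preserves holomorphy on $B_r$, and Cauchy's estimate gives

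$$\|T_ih\|_s\le\frac{\|v_i\|}{r-s}\,\|h\|_r\qquad(0<s<r).\tag{3}$$

Therefore $T_i:\mathcal H\to\mathcal H$ is continuous.

The fundamental theorem of calculus along the segment gives Hadamard's formula $h=h\circ p+\sum_iL_i\,T_ih$. Dividing by $P$, we get

$$\frac hP=\frac{h\circ p}{P}+\sum_{i=1}^m\frac{T_ih}{P/L_i}.$$

The first term on the right is polar, and the others have denominators of degree $m-1$. By induction, $h/P\in\mathcal H\oplus\mathcal M^-$, and

$$\pi\Big(\frac hP\Big)=\sum_{i=1}^m\pi\Big(\frac{T_ih}{P/L_i}\Big)\tag{4}$$

depends continuously on $h$. This completes the induction.

So $\mathcal M=\mathcal H\oplus\mathcal M^-$ and $\pi$ is continuous. The inclusion $\mathcal H\to\mathcal M$ is continuous by definition. Hence addition and its inverse $f\mapsto(\pi f,\ f-\pi f)$ are both continuous. This proves (a). ∎

## 4. Proof of multiplicativity (b)

The real projection is a restriction of the complex one, so we work in the complex version.

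**Claim.** *Every $f\in\mathcal M$ is a finite sum of fractions $a/P$, each of some type $W\supseteq I(f)$ and with $a$ constant along $I(f)$.*

By Section 3, $f=\sum_Wf_W$ with $f_W\in\mathcal M_W$. Omit the zero terms. If $v\in I(f)$, then $\sum_W\partial_vf_W=0$. The Lemma gives first $\partial_vf_W=0$ for each $W$, and then $v\in W$. So $f_W$ is constant along $I(f)$, and $I(f)\subseteq W$.

Let $q$ be the orthogonal projection with kernel $I(f)$, and write $f_W=\sum_jh_j/P_j$ with terms of type $W$. Since $P_j\circ q=P_j$, we have

$$f_W=f_W\circ q=\sum_j\frac{h_j\circ q}{P_j}.$$

Each $h_j\circ q$ is constant along $I(f)$. It is also constant along $W^\perp$, because $q$ is the identity on $W^\perp$. This proves the claim.

Now let $f\perp g$, and expand both germs as in the claim. Take a term $a/P$ of $f$, of type $W$, and a term $b/P'$ of $g$, of type $W'$. Then

$$W^\perp\subseteq I(f)^\perp\subseteq I(g)\subseteq I(b),$$

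and symmetrically $W'^\perp\subseteq I(a)$. So $ab$ is constant along $W^\perp+W'^\perp=(W\cap W')^\perp$. Hence $ab/(PP')$ has type $W\cap W'$, and it is polar unless $W=W'=V$. The products with $W=W'=V$ add up to $\pi(f)\pi(g)$. Therefore $\pi(fg)=\pi(f)\pi(g)$.

Evaluation at $0$ is continuous and multiplicative on $\mathcal H$, so the assertions about $\mathcal E$ follow. ∎

## 5. Proof of (c)

Pull-back by $q_k$ is continuous on $\mathcal H_k$ and on $\mathcal M_k$, because it preserves denominators and the norms $\|\cdot\|_r$. Also $I(f\circ q_k)=I(f)\oplus\ker q_k$. So $I(f\circ q_k)^\perp$ is the orthogonal complement of $I(f)$ in $\mathbb C^k$. Pull-back therefore preserves orthogonality and polar germs, and (a) gives

$$\pi_{k+1}(f\circ q_k)=(\pi_kf)\circ q_k .$$

By the universal property of inductive limits, the $\pi_k$ define a continuous map $\pi:\mathcal M_\infty\to\mathcal H_\infty$. It is a left inverse of the continuous inclusion $\mathcal H_\infty\to\mathcal M_\infty$, and its kernel is $\bigcup_k\mathcal M_k^-=\mathcal M_\infty^-$. As before, $f\mapsto(\pi f,\ f-\pi f)$ is a continuous inverse of addition. Any two germs lie at a common finite level, so (b) passes to the limit. ∎

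**The choice of bonding maps.** We use orthogonal projections, as in [GPZ2]. The paper [DPS] uses the coordinate projections, together with the property that their transposes are isometries [DPS, Lemma 3.3]. That property holds exactly when the coordinate projections are orthogonal, so their setting is covered by (c).

This orthogonality does not follow from $Q_{k+1}|_{\mathbb C^k}=Q_k$ alone, and it cannot be omitted. For example, the squared norm $|z_1+z_3|^2+|z_2+z_3|^2+|z_3|^2$ on $\mathbb C^3$ restricts to the standard one on $\mathbb C^2$. The germ $2z_2/z_1$ is polar on $\mathbb C^2$. The germ $(2z_2-z_1)/z_1$ is polar on $\mathbb C^3$, where $(\ker z_1)^\perp$ is spanned by $(2,1,-1)$. With coordinate projections, their difference $1$ would lie in $\mathcal M^-_\infty$.

## 6. Two by-products

**Closedness.** For any linear form $\lambda$ on the rational functions, the map $f\mapsto\lambda(f_{[d]})$ is continuous on $\mathcal M$. Indeed, for fixed $P$, its value at $h/P$ depends linearly on finitely many Taylor coefficients of $h$. These maps separate points, so $\mathcal M$ is Hausdorff. Hence $\mathcal M^-=\ker\pi$ and $\mathcal H=\ker(\mathrm{id}-\pi)$ are closed. The closedness of $\mathcal M^-$, which is the main step in [DPS, Theorem 1.15], is thus a corollary.

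**An explicit bound.** Let $\deg P=m\geq1$. Iterating (4) writes $h\mapsto\pi(h/P)$ as a sum of $m!$ compositions of $m$ operators of the form $T_i$. Let $c$ be the largest norm of the vectors $v_i$ chosen for the finitely many subproducts of $P$. If $h\in A_r$, then $\pi(h/P)$ is holomorphic on the same ball $B_r$. Applying (3) $m$ times, with steps $(r-s)/m$, gives

$$\|\pi(h/P)\|_s\le m!\,\Big(\frac{cm}{r-s}\Big)^m\|h\|_r\qquad(0<s<r).$$

## References

Numbered citations refer to the arXiv versions.

[BeV] N. Berline and M. Vergne, *Local asymptotic Euler–Maclaurin expansion for Riemann sums over a semi-rational polyhedron*, arXiv:1502.01671.

[BrV] M. Brion and M. Vergne, *Arrangement of hyperplanes I: Rational functions and Jeffrey–Kirwan residue*, Ann. Sci. École Norm. Sup. (4) 32 (1999), 715–741; arXiv:math/9903178.

[DPS] R. Dahmen, S. Paycha and A. Schmeding, *A topological splitting of the space of meromorphic germs in several variables and continuous evaluators*, arXiv:2206.13993.

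[DZ] N. V. Dang and B. Zhang, *Renormalization of Feynman amplitudes on manifolds by spectral zeta regularization and blow-ups*, arXiv:1712.03490.

[GPZ1] L. Guo, S. Paycha and B. Zhang, *A conical approach to Laurent expansions for multivariate meromorphic germs with linear poles*, Pacific J. Math. 307 (2020), 159–196; arXiv:1501.00426.

[GPZ2] L. Guo, S. Paycha and B. Zhang, *Locality Galois groups of meromorphic germs in several variables*, arXiv:2301.02300.
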